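# Saddle-Point Condensation and the Sharp Threshold of Polaritons with Long Lifetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a solvable theory of the transition in which a flowing condensate of long-lifetime polaritons drops in energy and reappears beside the pump spot. The site it moves to is a saddle point, where no local conservative nonlinearity can hold a nodeless condensate at rest. The saddle nevertheless supports an exact, stable, nonlinear steady state, which leaks at the rate $\sqrt{F/mR}$, where $F$ is the cavity gradient and $R$ the distance from the spot. When this state and the flowing one share a reservoir, the flow stops over a pump interval whose relative width equals the interaction energy divided by the blueshift. For an ideal gas the switch is discontinuous.

---

Polaritons with lifetimes near 100 ps can travel far from the excitons that create them. Nelsen *et al.* [1] showed that under a focused incoherent pump they first form a monoenergetic stream, launched from the potential hill of the exciton cloud. At a second, sharp threshold the stream stops, and a coherent spot of lower energy appears 16 μm up the cavity gradient. Those authors attributed the spot to a local potential minimum, and left a model of the transition as an open problem. Steger *et al.* [2] noted that the minimum exists along only one direction, and suggested that the condensate might trap itself. Similar thresholds were later seen in etched pillars [3].

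The ballistic state is well understood [4,5]. Self-trapping and bistability have been found inside the pump spot [6–8], and energy relaxation has been simulated in wires [9]. For closed traps, relaxation is known to move a condensate from an excited mode to the ground mode through a mixed state [10]; the recent treatment of Saltykova *et al.* [11] gives the thresholds perturbatively, in terms of mode overlaps. These theories place the final condensate either in a trap or on the pump spot. The state of Ref. [1] is in neither place.

In this paper we show that no trap is needed. We first rule out a wide class of self-trapped states. We then solve a standard relaxation model at the saddle point, at arbitrary interaction strength, and obtain the complete sequence of regimes with an exact relation for the width of the transition. The relation contains only measurable energies. The work is analytical, and the last two theorems are statements about the model defined next.

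**Theoretical Methods.** Let $x$ point up the gradient, with the origin at the pump spot. Polaritons of mass $m$ feel the potential $\Phi=V(r)+Fx$, where $V\ge0$ is a smooth, radially decreasing hill of height $U$. Any stationary point of $\Phi$ has $y=0$, $x>0$ and $V'(x)=-F$. At such a point
$$\partial_y^2\Phi=V'(x)/x=-F/x<0,$$
so there is no local minimum, whatever the shape of the hill. A tall Gaussian hill has two stationary points, the summit and a saddle at $x=R$. A particle slides sideways off the saddle at the rate
$$\lambda=\sqrt{F/mR}.\tag{1}$$

Near these two points we use
$$\Phi= U-\tfrac12m\omega^2r^2\quad\text{(summit)},\qquad \Phi= W(x)-\tfrac12m\lambda^2y^2\quad\text{(saddle)}.\tag{2}$$
The function $W(x)=V(x)+Fx$ is kept in full for $x>0$, with a hard wall at $x=0$, so that tunneling through the hill is neglected. The expansion in $y$ is the usual barrier-top approximation [12]. Its small parameter is $a^2/R^2$, with $a=\sqrt{\hbar/m\lambda}$. The outflow velocity is $\mathbf v=\omega\mathbf r$ at the summit and $\mathbf v=\lambda y\,\hat{\mathbf y}$ at the saddle.

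The coherent field decays at the rate $\gamma$ and exchanges particles with a reservoir of excitons and hot polaritons, which has a single chemical potential $\mu$. We describe the exchange by Pitaevskii damping [13], taken in the local frame of the outflow:
$$i\hbar\,\partial_t\psi=\Big(H_0-\frac{i\hbar\gamma}{2}\Big)\psi-i\Lambda\,(H_{\mathbf v}-\mu)\psi,\tag{3}$$
$$H_{\mathbf v}=\frac{(-i\hbar\nabla-m\mathbf v)^2}{2m}+\Phi+\frac{mv^2}{2}+g|\psi|^2 .$$
Here $H_0$ is $H_{\mathbf v}$ with $\mathbf v=0$, and $g>0$. The coupling $\Lambda>0$ equals $\Lambda_h$ on the hilltop and $\Lambda_s$ at the saddle.

Damping in the laboratory frame gives the same steady states and thresholds, apart from constant frequency shifts. The moving frame is needed only for the dynamical parts of Theorem 2. In the derivations we set $\hbar=m=1$.

**Onset of the ballistic flow.** At the summit, the field $\psi=\sqrt n\,\exp(i\omega r^2/2-i\nu t)$ with constant $n$ satisfies
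$$H_{\mathbf v}\psi=(U+gn)\psi,\qquad H_0\psi=(U+gn-i\omega)\psi .$$
It therefore solves Eq. (3) when $\nu=U+gn$ and
$$\mu=U+\delta_h+\varepsilon_h,\qquad \delta_h=\frac{\Gamma_h}{2\Lambda_h},\qquad \Gamma_h=\gamma+2\omega,\qquad \varepsilon_h=gn.\tag{4}$$
This is the core of the familiar streaming condensate [4,5]. The reservoir must lie above the emission energy by $\delta_h$ in order to make up for decay and outflow.

**Absence of a static trap.** One might expect the condensate to dig its own well beside the hill, by displacing excitons or distorting the lattice. If the response of the medium is local and instantaneous, its effect is contained in an energy
$$\int\Big[\tfrac12|\nabla\psi|^2+Fx|\psi|^2+\mathcal V(r,|\psi|^2)\Big]\,d^2r .$$
The function $\mathcal V(r,n)$ is smooth but otherwise arbitrary, and includes the hill. We place the system in a disk of any radius centered on the spot, with $\psi=0$ on the rim. The approximation (2) is not used here.

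*Theorem 1. Every positive stationary state $\phi$ of the corresponding Gross–Pitaevskii equation with $\langle x\rangle>0$ is linearly unstable. It has a real growth rate $\sigma$ with*
$$\sigma^2\ge \frac{F\langle x\rangle}{m\langle r^2\rangle},\tag{5}$$
*where the averages are weighted by $\phi^2$.*

*Proof.* Let $\nu$ be the frequency of the state, and define
$$L_-=-\tfrac12\nabla^2+Fx+\partial_n\mathcal V-\nu,\qquad L_+=L_-+2\phi^2\partial_n^2\mathcal V .$$
The real part $p$ of a perturbation obeys $\ddot p=-L_-L_+p$. Since $L_-\phi=0$ and $\phi>0$, the operator $L_-$ is positive on functions orthogonal to $\phi$. There the problem is equivalent to a self-adjoint one, and, as in Ref. [14],
$$\sigma^2=\max_{p\perp\phi}\ \frac{-(p,L_+p)}{(p,L_-^{-1}p)} .$$

Take $p=\partial_\theta\phi$, with $\theta$ the polar angle. Only $Fx$ depends explicitly on $\theta$, so differentiating $L_-\phi=0$ gives $L_+p=Fy\phi$. Hence
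$$(p,L_+p)=\tfrac F2\int y\,\partial_\theta\phi^2=-\tfrac F2\int x\phi^2 .$$
For the denominator we use $(\phi\chi,L_-\phi\chi)=\frac12\int\phi^2|\nabla\chi|^2$ and $|\partial_\theta\chi|\le r|\nabla\chi|$:
$$(p,L_-^{-1}p)=\sup_\chi\big[2(p,\phi\chi)-(\phi\chi,L_-\phi\chi)\big]
=\sup_\chi\int\phi^2\Big(-\partial_\theta\chi-\tfrac12|\nabla\chi|^2\Big)\le\tfrac12\int r^2\phi^2 .$$
The ratio of these two expressions gives Eq. (5). ∎

This is a rotational version of the drift instability of solitons on potential maxima [15]. For a compact condensate at the saddle, the bound is $\sigma\ge\lambda$. A self-trapped droplet thus rolls off the hill at least as fast as a single particle does. Delayed or dissipative feedback lies outside the theorem.

**Critical threshold for the saddle state.** A steady state becomes possible if the gas is allowed to slide off continuously while it is replenished. Define
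$$\Gamma_s=\gamma+\lambda,\qquad \delta_s=\frac{\Gamma_s}{2\Lambda_s},\qquad \nu=\mu-\delta_s,$$
and write $\psi=\exp(i\lambda y^2/2-i\nu t)\,u$. The quadratic phase is the one known from unstable resonators [16] and from the lens transformation for repulsive potentials [17]. It cancels the term $-\lambda^2y^2/2$, and Eq. (3) becomes, exactly,
$$D_tu=-(i+\Lambda_s)\Big[A(u)-\tfrac12u_{yy}\Big],\qquad D_t=\partial_t+\lambda y\,\partial_y,\tag{6}$$
$$A(u)=(K-\nu+g|u|^2)u,\qquad K=-\tfrac12\partial_x^2+W(x).$$

From here on, norms and the real inner product $(u,w)=\mathrm{Re}\int\bar uw\,dx$ refer to one cross-section at fixed $y$. Let $E_0$ be the lowest eigenvalue of $K$, and put $\varepsilon=\nu-E_0$. The *steady profiles* are the solutions $\phi(x)$ of $A(\phi)=0$. They are the critical points of
$$e(u)=(u,(K-\nu)u)+\tfrac g2\int|u|^4dx,$$
whose minimum we call $e_*$.

*Theorem 2. (i) A nonzero steady profile exists if and only if $\varepsilon>0$, that is,*
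$$\mu>E_0+\frac{\hbar}{2\Lambda_s}\Big(\gamma+\sqrt{F/mR}\Big).\tag{7}$$
*There is then exactly one nodeless profile, up to a phase.*

*(ii) Let $u$ be any smooth solution of Eq. (6) that decays at large $x$ and is initially periodic in $y$, with any period and any amplitude. Along almost every streamline $y=\eta e^{\lambda t}$, its cross-section approaches the set of steady profiles. In particular, it tends to zero there if Eq. (7) fails.*

*(iii) If Eq. (7) holds, the nodeless profile is linearly stable. Its density and velocity perturbations decay exponentially, at a rate bounded below independently of their wavelength along $y$. Every other steady profile, including zero, is linearly unstable.*

*Proof of (i).* If $\varepsilon\le0$, then $(\phi,A(\phi))\ge g\int|\phi|^4$, so only $\phi=0$ is steady.

Since $W\to\infty$, completing the square in $|u|^2$ gives a constant $c_0$ with
$$(u,A(u))\ge e(u)\ge\tfrac12(u,(K+1)u)-c_0.\tag{8}$$
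Sets on which $(u,(K+1)u)$ is bounded are precompact in $L^2$ and $L^4$, so $e$ attains its minimum. For $\varepsilon>0$, a small multiple of the ground state of $K$ has $e<0$. The minimizer is then nonzero and may be taken positive.

For any positive steady $\phi$ we have $K-\nu+g\phi^2\ge0$, and
$$e(u)-e(\phi)=(u,(K-\nu+g\phi^2)u)+\tfrac g2\int(|u|^2-\phi^2)^2dx .$$
The right side is positive unless $u=e^{i\alpha}\phi$, which proves uniqueness. Every steady profile is real up to a phase, because it solves a real linear differential equation and vanishes at $x=0$.

*Proof of (ii).* In the coordinate $\eta=ye^{-\lambda t}$ the period is fixed, $D_t$ is the time derivative, and $u_y=e^{-\lambda t}u_\eta$. Let a bar denote the average over one period, and put
$$Z=A(u)-\tfrac12u_{yy},\qquad \mathcal E=\overline{e(u)}+\tfrac12\overline{\|u_y\|^2}.$$
Equation (6) gives
$$\dot{\mathcal E}=-2\Lambda_s\overline{\|Z\|^2}-\lambda\overline{\|u_y\|^2}.$$
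Since $\mathcal E\ge e_*$, both terms on the right are integrable over $0<t<\infty$.

The linearization of $A$ at $u$ is the symmetric operator
$$L_uw=(K-\nu+2g|u|^2)w+gu^2\bar w ,$$
where $\bar w$ is the complex conjugate. It satisfies $(w,L_uw)\ge-\varepsilon\|w\|^2$. An integration by parts in $y$ yields
$$\overline{\|Z\|^2}=\overline{\|A(u)\|^2}+\tfrac14\overline{\|u_{yy}\|^2}+\overline{(u_y,L_uu_y)}\ \ge\ \overline{\|A(u)\|^2}-\varepsilon\,\overline{\|u_y\|^2}.$$
By Fubini's theorem, for almost every $\eta$,
$$\int_0^\infty\big(\|A(u)\|^2+\|D_tu\|^2+\|u_y\|^2\big)\,dt<\infty.\tag{9}$$

Fix such an $\eta$ and any sequence $t_j\to\infty$. By Eq. (9), there are times $t_j'\in[t_j,t_j+1]$ with $\|A(u(t_j'))\|\to0$, and the Cauchy–Schwarz inequality gives $\|u(t_j')-u(t_j)\|\to0$. By Eq. (8), a subsequence of $u(t_j')$ converges, and its limit solves $A=0$. Every sequence of times therefore has a subsequence along which $u$ tends to a steady profile, which proves (ii).

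*Proof of (iii).* Let $\phi$ be a real steady profile and $L=L_\phi$. Perturbations separate into terms $w(x,t)\cos(qy+\alpha)$, where $q=q_0e^{-\lambda t}$ and
$$\dot w=-(i+\Lambda_s)(L+q^2/2)w .$$
The quantity $Q=(w,(L+q^2/2)w)$ obeys
$$\dot Q=-2\Lambda_s\|(L+q^2/2)w\|^2-\lambda q^2\|w\|^2.\tag{10}$$
The operator $L$ acts as $K-\nu+g\phi^2$ on imaginary functions and as $K-\nu+3g\phi^2$ on real ones.

For the nodeless profile, $L\ge0$ and its only zero mode is the phase shift $i\phi$. Let $\Delta$ be its smallest positive eigenvalue. Then $\|(L+q^2/2)w\|^2\ge\Delta\,(w,Lw)$, and Eq. (10) gives
$$Q(t)\le Q(0)\,e^{-2\kappa t},\qquad \kappa=\min(\lambda,\Lambda_s\Delta).$$
Now $Q$ controls both the part of $w$ orthogonal to $i\phi$ and the gradient $qw$. Density and velocity perturbations therefore decay at least as $e^{-\kappa t}$, whatever the value of $q_0$.

For any other profile, $L$ has a negative eigenvalue. This is immediate for $\phi=0$. Otherwise $\phi$ is a zero mode of $K-\nu+g\phi^2$ that has a node, so it is not the ground state of that operator. Take $q=0$ and $Q(0)<0$, and let $c$ be the smallest modulus of a negative eigenvalue. Then $\|Lw\|^2\ge c|Q|$, so $|Q|$ grows at least as $e^{2\Lambda_sct}$. Since $|Q|\le\varepsilon\|w\|^2$, the perturbation grows exponentially. ∎

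The leak thus helps to keep the state single-mode. In a uniform condensate, long-wavelength modes relax arbitrarily slowly. Here the outflow stretches them away, and all of them relax at a rate of at least $\kappa$.

We also need the dependence of the population on $\varepsilon$.

*Lemma. For the nodeless profile, $\|\phi\|^2/\varepsilon$ is a continuous, nondecreasing function of $\varepsilon>0$, and tends to infinity with $\varepsilon$.*

*Proof.* Put $\tau=1/\varepsilon$ and $\phi=\sqrt\varepsilon\,\chi$. Then $\chi$ minimizes
$$\tau T+\int\big(\tfrac g2\chi^4-\chi^2\big)dx,\qquad T=(\chi,(K-E_0)\chi)\ge0 .$$
Call the minimum $J(\tau)$. The equation for $\chi$ gives $\|\chi\|^2=\tau T-2J$.

For $\tau_2>\tau_1$, using each minimizer as a trial function for the other problem gives
$$(\tau_2-\tau_1)T_2\le J_2-J_1\le(\tau_2-\tau_1)T_1 .$$
Hence $T_2\le T_1$ and $\tau_2T_2-\tau_1T_1\le J_2-J_1\le2(J_2-J_1)$. It follows that $\|\chi\|^2$ does not increase with $\tau$. Trial functions equal to $g^{-1/2}$ on ever longer intervals show that $J\to-\infty$ as $\tau\to0$. Continuity follows from Eq. (8) and uniqueness of the minimizer. ∎

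**Sudden stopping of the flow.** We now let the two condensates compete. Let the reservoir feed an area $S$ of the summit and a length $b$ of the ridge. The populations are $N_h=nS$ and $N_s=b\|\phi\|^2$, and they draw the fluxes $\Gamma_hN_h$ and $\Gamma_sN_s$.

The interaction energies are $\varepsilon_h(N)=gN/S$ and the function $\varepsilon_s(N)$ obtained by solving $N=b\|\phi\|^2$ for $\varepsilon$. By the Lemma, $\varepsilon_s$ increases continuously from zero, while $\varepsilon_s(N)/N$ is nonincreasing and tends to zero.

The reservoir sits on the hill and shares its blueshift, so we write $\mu=U+f$, where $f$ measures its occupation. The exact steady states then require $f=M_i(N_i)$ for each occupied condensate $i=h,s$, where
$$M_h(N)=\delta_h+\varepsilon_h(N),\qquad M_s(N)=\delta_h-D+\varepsilon_s(N),$$
$$D=(U+\delta_h)-(E_0+\delta_s).\tag{11}$$
The quantity $D$ is the difference between the two energy levels after each has been raised by the cost of its losses.

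For the time dependence we let each profile follow its population adiabatically. This is an approximation, suited to $\Lambda_s\ll1$, but it does not affect the steady states. Equation (3) and particle conservation then give
$$\dot N_i=\frac{\Gamma_i}{\delta_i}\,[f-M_i(N_i)]\,N_i,\qquad
C\dot f=P-B(f)-\sum_i(\dot N_i+\Gamma_iN_i).\tag{12}$$
Here $P>0$ is the pump rate and $C>0$ is the capacity of the reservoir. Its other losses are described by $B(f)$, which may be any smooth function that increases strictly from $0$ to $\infty$.

*Theorem 3. (i) At each $P$, one steady state attracts every solution of Eq. (12) that starts with $N_h,N_s>0$. There is no hysteresis.*

*(ii) Let the hill grow as $U=\mathcal GP$ with $\mathcal G>0$ [4], with the other parameters fixed. Put $P_1=B(\delta_h)$, and suppose $D(P_1)<0$, so that the hilltop condenses first. Then there are thresholds $P_1<P_2<P_3<\infty$ that separate four regimes:*

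| Pump | Attracting state |
|---|---|
| $P\le P_1$ | no condensate |
| $P_1<P\le P_2$ | ballistic condensate only |
| $P_2<P<P_3$ | both condensates |
| $P\ge P_3$ | saddle condensate only |

*(iii) The width of the switch is*
$$\frac{P_3-P_2}{P_2}=\frac{\varepsilon_h|_{P_2}+\varepsilon_s|_{P_3}}{U(P_2)}.\tag{13}$$
*Across it the condensate population grows by a factor of at least $\Gamma_h/\Gamma_s$. As $g\to0$, the width vanishes, and the whole flux jumps at $D=0$ to a state that is lower in energy by $U-E_0$.*

*Proof of (i).* Define $N_i(f)=M_i^{-1}(f)$ for $f>M_i(0)$, and $N_i(f)=0$ otherwise. The total loss
$$\Pi(f)=B(f)+\sum_i\Gamma_iN_i(f)$$
is continuous and strictly increasing. Hence $\Pi(f^*)=P$ has exactly one solution. Put $N_i^*=N_i(f^*)$.

We use a Lyapunov function of Volterra type [18], supplemented by a free energy:
$$\mathcal L=\frac C2(f-f^*)^2+\sum_i\Big[\int_{N_i^*}^{N_i}\big(M_i(N)-f^*\big)dN+\delta_i\Big(N_i-N_i^*-N_i^*\ln\frac{N_i}{N_i^*}\Big)\Big].$$
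The logarithm is omitted when $N_i^*=0$. Differentiating with Eq. (12), and using $P=\Pi(f^*)$, gives
$$\dot{\mathcal L}=-(f-f^*)\big[B(f)-B(f^*)\big]-\sum_i\frac{\Gamma_i}{\delta_i}N_i\big[f-M_i(N_i)\big]^2-\sum_i\Gamma_i(N_i-N_i^*)\big[M_i(N_i)-f^*\big].$$
Each $M_i$ is strictly increasing, and either $M_i(N_i^*)=f^*$, or else $N_i^*=0$ and $M_i(0)\ge f^*$. All three terms are therefore nonpositive, and they vanish together only at the starred state. The sublevel sets of $\mathcal L$ are compact, so the solution converges to that state.

*Proof of (ii).* For $P\le P_1$ we have $D<0$ and $\Pi(\delta_h)=P_1$. Then $f^*\le\delta_h$ and both condensates are empty. Now let $P>P_1$.

The saddle is empty exactly when $f^*\le\delta_h-D$, that is, when
$$P\le B(\delta_h-D)+\Gamma_hN_h(\delta_h-D).$$
The right side decreases with $P$ and exceeds $P_1$ at $P=P_1$, so there is a single crossing $P_2>P_1$. If $D\ge0$, the right side is at most $P_1$. Hence $D(P_2)<0$, and the relation $f^*=\delta_h-D=M_h(N_h^*)$ gives
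$$D(P_2)=-\varepsilon_h|_{P_2}.\tag{14}$$

The hilltop is empty exactly when $f^*\le\delta_h$, that is, when $P\le P_1+\Gamma_sN_s(\delta_h)$. This is equivalent to
$$\frac{\varepsilon_s\big((P-P_1)/\Gamma_s\big)}{P-P_1}\le\frac{D(P)}{P-P_1}=\mathcal G+\frac{D(P_1)}{P-P_1}.\tag{15}$$
By the Lemma, the left side is nonincreasing and tends to zero. The right side increases strictly from $-\infty$ to $\mathcal G$. There is again a single crossing $P_3$, at which
$$D(P_3)=\varepsilon_s|_{P_3}>0.\tag{16}$$
Since $D$ increases with $P$, we have $P_3>P_2$.

*Proof of (iii).* Subtracting Eq. (14) from Eq. (16) gives Eq. (13). The fluxes satisfy
$$\Gamma_sN_s|_{P_3}=P_3-P_1>P_2-P_1\ge\Gamma_hN_h|_{P_2},$$
which bounds the population ratio.

Both interaction energies depend on $N$ only through $gN$. As $g\to0$, Eq. (15) therefore holds at any fixed $P$ with $D(P)>0$, so $P_3$ tends to the zero of $D$. Equation (14) and the flux bound show that $P_2$ does the same. The emission energies in this limit are $U$ and $E_0$. ∎

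The transition is thus a level crossing. The ballistic condensate pins the reservoir to the rising hilltop until the saddle reaches threshold. The saddle condensate then pins it to a level that rises only through the interaction energy, and the hilltop is starved.

The areas, the couplings and the function $B$ have all dropped out of Eq. (13). If other parameters also vary with the pump, Eqs. (14) and (16) still hold wherever the corresponding transitions occur. In particular, a coupling $\Lambda_s$ that grows with the pump makes $D$ rise faster, which reduces the width for given interaction energies.

**Comparison with the measurements.** References [1,2] report a launch wave number $k\approx1.5\ \mu\text{m}^{-1}$, and a flight of $t_f\approx140$ ps to a turning point $d\approx200$ μm away. These values come from different runs, so what follows are estimates. They give
$$F=\hbar k/t_f\approx7\ \mu\text{eV}/\mu\text{m},\qquad U=Fd\approx1.4\ \text{meV},\qquad F/m=2d/t_f^2 .$$
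We take $\gamma^{-1}=100$ ps and a Gaussian hill whose full width at half maximum is the quoted spot diameter of 12 μm.

*Position and leak.* The condition $V'(R)=-F$ gives $R\approx16$ μm, the observed displacement. Equation (1) then gives
$$\lambda^{-1}=t_f\sqrt{R/2d}\approx28\ \text{ps},\qquad a\approx7\ \mu\text{m}.$$
A fraction $\lambda/(\gamma+\lambda)\approx0.8$ of the flux leaves along the ridge. This offers an explanation for the high-momentum tail that was seen passing around the exciton cloud [1].

*Order of the transitions.* The summit has $\omega\approx0.4\ \text{ps}^{-1}$, so $\Gamma_h/\Gamma_s\approx18$. The saddle holds its particles much longer, but the exciton density there is only about 1% of the peak value. It is therefore natural for the hilltop to condense first, and for the population to rise by an order of magnitude at the switch.

*Sharpness.* The interaction energy reported for the low-energy state is about 0.2 meV. The value of $\varepsilon_h$ was not measured, but it should be smaller, because the hilltop population is much smaller. Neglecting it, Eq. (13) gives a width of about 14% or less. This fits within the 29% interval between the flowing state at 34 mW and the stopped state at 44 mW. Any contribution to the 0.2 meV from pumping beyond $P_3$ makes the predicted width smaller.

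*Role of the lifetime.* By Eq. (14), the energy drop at onset is $\delta_s-\delta_h$, which is about 1.3 meV here. This implies $\Lambda_s\lesssim0.01$. Since $2\omega>\lambda$, the ratio $(\delta_s-\delta_h)/(\gamma+\lambda)$ increases with $\gamma$ when the other parameters are fixed. A lifetime of 3 ps would then require a blueshift of 10 meV or more. The lower polariton lies only about 5 meV below the bare cavity mode, so such a shift is out of reach. The model thus indicates why the effect appeared in long-lifetime samples.

**Conclusions and Future Directions.** The low-energy state of Ref. [1] can be understood as a stagnation point in a continuing flow. Within the model, it is an exact nonlinear solution with an explicit threshold, and it is the only stable steady profile. The ballistic condensate is always extinguished at a finite pump power, over the interval given by Eq. (13).

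Three predictions can be tested directly:

1. The transverse wave number near the saddle should vary as $k_y=y/a^2$.
2. Inside the switching interval, two lines should coexist, at the energies $\mu-\delta_h$ and $\mu-\delta_s$.
3. Changing the interaction strength should change the width according to Eq. (13), without producing hysteresis.

The theory has limits. The common chemical potential is an assumption, and the couplings $\Lambda_i$ are not derived microscopically, so the absolute threshold power is not predicted. We have held $\lambda$ and $\Lambda_s$ constant across the profile, and their variation could affect which radial mode is selected. The expansion parameter $a^2/R^2$ is about 0.2 at onset. At an interaction energy of 0.2 meV, the profile extends about $\varepsilon_s/F\approx30$ μm uphill, which exceeds both $R$ and the reported spot size. The upper end of the switch is therefore described only semiquantitatively. We have also not calculated the coherence time or the momentum-space fringes. Adding noise to Eq. (6), and following the two outgoing streams around the hill, are the natural next steps.
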